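# Which fractal percolations are minimal for conformal dimension?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fractal percolation in $[0,1]^d$ with arbitrary subdivision numbers $N_n$ and arbitrary retention probabilities $p_n$. We give an explicit necessary and sufficient condition for the limit set to be minimal for conformal Hausdorff dimension. This answers both questions of Anttila, Eriksson-Bique and Pyörälä, and shows that dense fractal percolation is minimal under all quasisymmetries. When the limit set has dimension $d$, its conformal dimension is $d$ or $0$. Both values occur, although power quasisymmetries never lower the dimension in this case. We also show that classical fractal percolation has conformal dimension zero exactly in its totally disconnected phase.

## 1. Introduction

Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $f\colon X\to Y$ of metric spaces is an *$\eta$-quasisymmetry* if
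$$\frac{d_Y(f(x),f(y))}{d_Y(f(x),f(z))}\le \eta\Big(\frac{d_X(x,y)}{d_X(x,z)}\Big)\qquad (x\ne z).$$
It is a *power quasisymmetry* if $\eta$ can be taken of power type, that is, $\eta(t)=C\max\{t^\beta,t^{1/\beta}\}$ with $0<\beta\le1$. The *conformal dimension* $\operatorname{Cdim}X$ is the infimum of $\dim_H f(X)$ over all quasisymmetries $f$. The space $X$ is *minimal* if $\operatorname{Cdim}X=\dim_H X$.

Fix $d\ge1$, integers $N_n\ge2$ and numbers $p_n\in(0,1]$. Put
$$L_n=N_1\cdots N_n,\qquad P_n=p_1\cdots p_n,\qquad m_n=P_nL_n^d,\qquad L_0=P_0=m_0=1 .$$
Let $\mathcal Q_n$ be the grid of closed cubes of side $1/L_n$ in $[0,1]^d$, the cubes of *generation* $n$. Independently *mark* each cube of generation $n\ge1$ with probability $p_n$. A cube is *retained* if it and all its ancestors of positive generation are marked; the unit cube is always retained. The fractal percolation set is
$$E=\bigcap_n\bigcup\{Q\in\mathcal Q_n: Q\text{ is retained}\}.$$

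### Previous results

The following hold almost surely on $\{E\neq\emptyset\}$.

* Rossi and Suomala [RS] proved that classical fractal percolation ($N_n=N$, $p_n=p<1$) is not minimal.
* Anttila, Eriksson-Bique and Pyörälä [AEP] proved that *fat* fractal percolation ($N_n=N$, $p_n\to1$) has conformal dimension $d$.
* For *dense* fractal percolation ($p_n=p$, $N_n\uparrow\infty$), they proved that the dimension $d$ cannot be lowered by *power* quasisymmetries.

General quasisymmetries of dense percolation were left open in [AEP]. Questions 1 and 2 of that paper ask for which sequences $E$ is minimal with positive probability, when $N_n$ is constant and when $p_n$ is constant, respectively. To my knowledge these are the best results for this model. Recent work on the conformal dimension of other objects includes [MT] and [QW].

### New results

Define
$$R_n=\sum_{k\ge n}\frac{m_n}{m_k}.$$
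By Lemma 2.1 below, $\mathbb P(E\ne\emptyset)>0$ if and only if $R_0<\infty$. **We assume this throughout.** Put $h_n=\log(R_n/p_n)\ge0$ and
$$\delta=\limsup_{n\to\infty}\frac{\log(1/P_n)}{\log L_n}\in[0,d],\qquad 
\Lambda=\limsup_{n\to\infty}\frac1{\log L_n}\sum_{k=1}^n h_k\min\{h_k,\log N_k\}\in[0,\infty].$$

**Theorem A.** *Almost surely on $\{E\ne\emptyset\}$, we have $\dim_HE=d-\delta$, and the following hold.*

* **(a)** *If $\delta=0$, then $\dim_Hf(E)\ge d$ for every power quasisymmetry $f$.*
* **(b)** *If $\delta=0$ and $\Lambda<\infty$, then $\operatorname{Cdim}E=d$.*
* **(c)** *If $\Lambda=\infty$, then $\dim_Hf(E)=0$ for some quasisymmetry $f$.*
* **(d)** *If $0<\delta<d$, then $\dim_Hf(E)<\dim_HE$ for some power quasisymmetry $f$.*

*Consequently, $E$ is minimal if and only if either $\delta=d$ (the trivial case $\dim_HE=0$), or $\delta=0$ and $\Lambda<\infty$.*

The dimension formula is standard. The new content is (a)–(d), which contains the three results listed above and answers both questions of [AEP].

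**Corollary B.** *The following hold almost surely on $\{E\ne\emptyset\}$.*

1. *If $\inf p_n>0$ and $\liminf p_nN_n^d>1$, then $E$ is minimal if and only if $\delta=0$. In particular, **dense fractal percolation has conformal dimension $d$**. For constant $p\in(2^{-d},1)$, the set $E$ is minimal if and only if $(N_1\cdots N_n)^{1/n}\to\infty$.*
2. *If $N_n$ is constant and $\delta<d$, then $E$ is minimal if and only if*
$$(p_1\cdots p_n)^{1/n}\to1\quad\text{and}\quad\sup_n\,(R_1\cdots R_n)^{1/n}<\infty .$$

*Proof.* In (1), $R_n$ and $h_n$ are bounded, so $\Lambda<\infty$. There is also $c>0$ with $\log(p_nN_n^d)\ge c\log N_n$ for large $n$, so $\delta<d$.

In (2), $\Lambda<\infty$ is equivalent to $\sum_{k\le n}h_k=O(n)$. The identity $R_{k-1}=1+N^{-d}e^{h_k}$ gives $\log R_{k-1}=h_k+O(1)$. ∎

**Examples.** Let $0<a<1$.

* Let $N_n\to\infty$ and $p_n=\exp(-(\log N_n)^a)$. Then $R_n$ is bounded and $h_n\min\{h_n,\log N_n\}\sim(\log N_n)^{2a}$.
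* Let $N_n=N$. Let $p_n=\exp(-n^a)$ when $n$ is a power of $2$, and $p_n=1$ otherwise. Then $R_n$ is bounded along the powers of $2$. For such $n$ and $n/2\le k<n$, we get $\log R_k=(n^a-(n-k)d\log N)_++O(1)$. The sum of the main terms over these $k$ has order $n^{2a}$.

In both examples $\delta=0$, and $\Lambda<\infty$ exactly when $a\le1/2$. So the conformal dimension jumps from $d$ to $0$ as $a$ passes $1/2$, while no power quasisymmetry lowers the dimension for any $a$. Thus the restriction to power quasisymmetries really changes the answer.

Our second theorem sharpens [RS] in the totally disconnected phase.

**Theorem C.** *Let $N_n=N$ and $p_n=p$. If $E$ is almost surely totally disconnected, then $\operatorname{Cdim}E=0$ almost surely, and power quasisymmetries suffice to approach this value. Otherwise $\operatorname{Cdim}E\ge1$ almost surely on $\{E\neq\emptyset\}$.*

For $d\ge2$ there is $p_c(N,d)\in(0,1)$ such that the first case occurs exactly when $p<p_c$ [CCD, BC]. Hence $\operatorname{Cdim}E=0$ if and only if $p<p_c$. We do not determine the value of $\operatorname{Cdim}E$ for $p_c\le p<1$.

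### Methods and credit

The lower bounds use two ideas from [AEP]. One is the search for subtrees missing at most one child, which goes back to [CCD]. The other is a column estimate followed by a mass distribution adapted to $f$, as in [Hak].

We add a rising-sun argument, which lets the subtree pass through arbitrarily unfavourable generations. We also require the set to have macroscopic diameter inside the boxes of the subtree at a prescribed set of scales. When $\Lambda<\infty$, this set of scales can have both density one and bounded gaps, and that controls an arbitrary $\eta$.

The upper bounds develop the idea of [RS] of shrinking isolated pieces.

## 2. Preliminaries

We use the maximum norm on $\mathbb R^d$, which affects none of the statements, and write $|U|$ for the diameter of $U$. If $f$ is an $\eta$-quasisymmetry and $U\subset V$ with $0<|U|\le|V|<\infty$, then by [Hei, Proposition 10.8],
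$$\frac1{2\eta(|V|/|U|)}\le\frac{|f(U)|}{|f(V)|}\le\eta\Big(\frac{2|U|}{|V|}\Big).\tag{1}$$
We also use Harris's inequality [Har]: events that are increasing in the marks are positively correlated.

### A grid with bounded ratios

Let $\nu_n=\lfloor\log_2N_n\rfloor$ and $j_n=\nu_1+\dots+\nu_n$, with $j_0=0$. Suppose $j=j_{n-1}+i$ with $0\le i<\nu_n$. Cut each side of each cube of $\mathcal Q_{n-1}$ at the distances $\lfloor tN_n/2^i\rfloor/L_n$, $t=0,\dots,2^i$, from its left endpoint. Let $\mathcal D_j$ be the resulting family of closed *boxes of level $j$*, and put $r_j=2^{-i}/L_{n-1}$.

These grids are nested, and $\mathcal D_{j_n}=\mathcal Q_n$. Since $N_n/2^i\ge2$ and $N_n/2^{\nu_n-1}<4$, they have the following properties:

* every side of a box in $\mathcal D_j$ has length in $[r_j/2,\,2r_j]$;
* at the next level each side is cut into $2$, $3$ or $4$ pieces;
* $2\le r_j/r_{j+1}\le4$, and in particular $2^{j_n}\le L_n\le4^{j_n}$.

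Declare all boxes of levels outside $\{j_1,j_2,\dots\}$ to be marked. A box of level $j$ is then marked with probability $e^{-b_j}$, where $b_{j_n}=\log(1/p_n)$ and all other $b_j$ vanish. Put $A_j=b_1+\dots+b_j$. Then $A_{j_n}=\log(1/P_n)$, and $\delta=0$ implies $A_j=o(j)$.

A box $B'\subset B$ is *linked* to $B$ if every box $B''$ with $B'\subset B''\subsetneq B$ is marked. A box is *retained* if it is linked to $[0,1]^d$. For $B\in\mathcal D_j$ let
$$E_B=\bigcap_{l\ge j}\bigcup\{B'\in\mathcal D_l: B'\text{ is linked to }B\}.$$
This set depends only on the marks of the strict descendants of $B$, and is increasing in them. If $B'$ is linked to $B$, then $E_{B'}\subset E_B$. For every $j$, the set $E$ is the union of the sets $E_B$ over retained $B\in\mathcal D_j$. Define
$$q_j=\max_{B\in\mathcal D_j}\mathbb P(E_B\ne\emptyset),\qquad y_j=\log(1/q_j).$$
A box has at most $4^d$ children. A union bound, and the possibility that no child is marked, give
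$$b_{j+1}+y_{j+1}\le y_j+d\log4,\qquad 1-q_j\ge(1-e^{-b_{j+1}})^{4^d}.\tag{2}$$

Part (i) of the next lemma is a classical type of estimate; see [Ly]. Its proof does not use the assumption $R_0<\infty$.

**Lemma 2.1.**

* (i) $1/R_n\le q_{j_n}\le4/R_n$.
* (ii) There is $c_d>0$ such that $\mathbb P(E_B\ne\emptyset)\ge c_dq_j$ for all $j$ and all $B\in\mathcal D_j$.
* (iii) $\Lambda<\infty$ if and only if $\sum_{j<J}y_j=O(J)$.

*Proof.* For $v\ge2$ and $0<x\le1$,
$$\frac1{vx}+\frac14\le\frac1{1-(1-x)^v}\le\frac1{vx}+1.\tag{3}$$
The upper bound follows from $(1-x)^v\le1/(1+vx)$. The lower bound is trivial if $vx\ge2$, and otherwise follows from $(1-x)^v\ge(1-vx/2)^2$.

(i) Fix $l$. For $n\le l$, let $u_n$ be the probability that a given cube of $\mathcal Q_n$ has a linked descendant in $\mathcal Q_l$. Then $u_l=1$ and $u_{n-1}=1-(1-p_nu_n)^{N_n^d}$. By (3),
$$\frac1{4m_{n-1}}\le\frac1{m_{n-1}u_{n-1}}-\frac1{m_nu_n}\le\frac1{m_{n-1}}.$$
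Sum these inequalities and let $l\to\infty$.

(ii) In the rest of this proof, implied constants in $\asymp$ and $O(1)$ depend only on $d$. If $j_{n-1}\le j<j_n$, a box $B\in\mathcal D_j$ consists of $v\asymp2^{d(j_n-j)}$ cubes of $\mathcal Q_n$. By (3) and (i),
$$\mathbb P(E_B\ne\emptyset)=1-(1-p_nq_{j_n})^v\asymp\min\{1,\,2^{d(j_n-j)}e^{-h_n}\}.$$
The right side does not depend on $B$, which proves (ii).

(iii) Put $D=d\log2$. The last display shows that $y_j=\tilde y_j+O(1)$, where $\tilde y_j=(h_n-(j_n-j)D)_+$. We have
$$\frac{h_n}2\min\Big\{\frac{h_n}{2D},\nu_n\Big\}-D\nu_n\le\sum_{j_{n-1}\le j<j_n}\tilde y_j\le h_n\min\Big\{\frac{h_n}D,\nu_n\Big\}.$$
For the lower bound, note that the sum plus $D\nu_n$ is at least $\sum_{l=0}^{\nu_n-1}(h_n-lD)_+$.

Let $\Sigma(J)=\sum_{j<J}\tilde y_j$. Since $\nu_n\asymp\log N_n$, we see that $\Lambda<\infty$ if and only if $\Sigma(j_n)=O(j_n)$. The function $\Sigma$ is convex on each interval $[j_{n-1},j_n]$, so this is equivalent to $\Sigma(J)=O(J)$. ∎

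**Lemma 2.2.** Let $c>0$. Suppose that, for infinitely many $j$, each $B\in\mathcal D_j$ is assigned an event $H(B)$ of probability at least $c$, determined by the marks of the strict descendants of $B$. Then almost surely on $\{E\ne\emptyset\}$, the event $H(B)$ occurs for some retained $B$.

*Proof.* Let $H$ be the event that $H(B)$ occurs for some retained $B$. Let $\mathcal F_j$ be generated by the marks of levels at most $j$. On $\{E\ne\emptyset\}$ there is a retained box at every level, so $\mathbb P(H\mid\mathcal F_j)\ge c$ for infinitely many $j$. By Lévy's zero–one law, $\mathbb P(H\mid\mathcal F_j)\to\mathbf 1_H$ almost surely. ∎

**Lemma 2.3.** Almost surely on $\{E\ne\emptyset\}$, $\dim_HE=d-\delta$.

*Proof.* The expectation of $\sum|Q|^s$ over retained $Q\in\mathcal Q_n$ is $m_nL_n^{-s}$. Its lower limit is $0$ if $s>d-\delta$, so Fatou's lemma gives the upper bound.

Let $0<s<s'<d-\delta$. Then $L_k^{s'}/m_k\to0$. Hence there are infinitely many $n$ such that $L_k^{s'}/m_k\le L_n^{s'}/m_n$ for all $k\ge n$. Fix such an $n$ and a cube $Q\in\mathcal Q_n$.

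Let $\mu_l$ be the measure whose density with respect to normalized Lebesgue measure on $Q$ equals $P_n/P_l$ on the cubes of $\mathcal Q_l$ linked to $Q$, and $0$ elsewhere. This is a measure-valued martingale of expected mass $1$. It converges weakly almost surely to a measure $\mu$ on $E_Q$.

If $k\le l$ is the last generation up to $l$ in which two points share a cube, the expected product of the densities at these points is $P_n/P_k$. So for $t\in\{0,s\}$,
$$\mathbb E\iint(L_n|x-y|)^{-t}\,d\mu_l\,d\mu_l\le C\sum_{k\ge n}\frac{m_n}{m_k}\Big(\frac{L_k}{L_n}\Big)^t\le C\sum_{i\ge0}2^{-(s'-s)i}=:C',$$
where $C'$ is independent of $n$ and $l$. The case $t=0$ gives $\mathbb P(\mu\ne0)\ge1/C'$. The case $t=s$ shows that $\mu$ almost surely has finite $s$-energy. Thus $\mathbb P(\dim_HE_Q\ge s)\ge1/C'$. Apply Lemma 2.2 and let $s\uparrow d-\delta$. ∎

## 3. Lower bounds

In this section $\delta=0$. Densities of subsets of $\mathbb N_0$ are asymptotic densities.

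Fix an integer $\ell\ge6$, and put
$$\mathcal B_k=\mathcal D_{k\ell},\qquad\sigma_k=r_{k\ell},\qquad M=4^{d\ell},\qquad a_k=A_{(k+1)\ell}-A_{k\ell}.$$
The *subboxes* of $B\in\mathcal B_k$ are the members of $\mathcal B_{k+1}$ contained in $B$. They form a rectangular array of at most $M$ boxes. Each is linked to $B$ with probability $e^{-a_k}$, and $\sum_{k<n}a_k=o(n)$.

Call $B\in\mathcal B_k$ *wide* if $|E_B|\ge\sigma_k/4$. This is an increasing event. Put
$$w_k=\max_{B\in\mathcal B_k}\log\frac1{\mathbb P(B\text{ is wide})}.$$
If the two subboxes at opposite corners of $B$ are linked to $B$ and have nonempty limit sets, then $|E_B|\ge\sigma_k/2-4\sigma_{k+1}\ge\sigma_k/4$. Harris's inequality and Lemma 2.1(ii) therefore give
$$w_k\le2a_k+2y_{(k+1)\ell}+2\log(1/c_d)<\infty .$$
By Lemma 2.1(iii),
$$\Lambda<\infty\quad\Longrightarrow\quad\sum_{k<n}w_k=O(n).\tag{4}$$

Let $G,W\subset\mathbb N_0$. A *$(G,W)$-tree* with root $B_0\in\mathcal B_{k_0}$ is a sequence of families $\mathcal T_k\subset\mathcal B_k$, $k\ge k_0$, such that $\mathcal T_{k_0}=\{B_0\}$, every member of $\mathcal T_{k+1}$ is linked to a member of $\mathcal T_k$, and every $B\in\mathcal T_k$ satisfies the following:

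* **(T1)** at least one subbox of $B$ lies in $\mathcal T_{k+1}$;
* **(T2)** if $k\in G$, all subboxes of $B$ except at most one lie in $\mathcal T_{k+1}$;
* **(T3)** if $k\in W$, then $B$ is wide.

Note that $E_B\ne\emptyset$ for every box $B$ of such a tree.

### Finding trees

**Lemma 3.1.** Let $0<\varepsilon\le1/(2M^2)$, $\gamma=\varepsilon/(4M)$ and $0\le\theta<1/2$. Let $W\subset\mathbb N_0$, put $c_k=a_k+w_k\mathbf 1_W(k)$, and suppose that
$$\limsup_{n\to\infty}\frac1n\sum_{k<n}c_k\le\theta\gamma .$$
Then there is a deterministic set $G$, whose complement has upper density at most $2\theta$, such that each $B\in\mathcal B_k$ with $k\in G$ is the root of a $(G,W)$-tree with probability at least $e^{-\varepsilon}$.

*Proof.* Define
$$z_k=\sup_{n\ge k}\sum_{i=k}^{n-1}(c_i-\gamma),\qquad\text{so that}\qquad z_k=(c_k-\gamma+z_{k+1})_+ .$$
The sums tend to $-\infty$, so the supremum is attained at some $n\ge k$, and then $z_n=0$. Hence $Z=\{k:z_k>0\}$ has infinite complement.

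If $[u,v)$ is a maximal interval of $Z$, then $0<z_u=\sum_{i=u}^{v-1}(c_i-\gamma)$. Summing over such intervals gives
$$\#(Z\cap[0,v))\le\gamma^{-1}\sum_{i<v}c_i\qquad\text{for every }v\notin Z .$$
Given $n\ge1$, let $v$ be the first integer with $v\ge n$ and $v\notin Z$. The proportion of $Z$ in $[0,n)$ is at most its proportion in $[0,v)$. So $Z$ has upper density at most $\theta$. Put
$$G=\{k:z_k=z_{k+1}=0\}.$$
Its complement has upper density at most $2\theta$, and $c_k\le\gamma$ for $k\in G$.

Fix $n$. Call every box of $\mathcal B_n$ *$n$-successful*. For $k<n$, call $B\in\mathcal B_k$ *$n$-successful* if (T1)–(T3) hold with $\mathcal T_{k+1}$ replaced by the family of $n$-successful subboxes linked to $B$. This is an increasing event, determined by the marks of the strict descendants of $B$. We prove by downward induction on $k$ that
$$\mathbb P(B\text{ is }n\text{-successful})\ge e^{-\varepsilon-z_k}\qquad(B\in\mathcal B_k,\ k\le n).\tag{5}$$
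The case $k=n$ is trivial. For $k<n$, the successes of the subboxes of $B$ are independent of one another and of the marks that determine their links to $B$.

*Case $k\in G$.* The probability that some subbox is not linked to $B$, or that (T3) fails, is at most
$$Ma_k+w_k\mathbf 1_W(k)\le M\gamma=\varepsilon/4 .$$
Since $z_{k+1}=0$, the probability that at least two subboxes are unsuccessful is at most $M^2\varepsilon^2/2\le\varepsilon/4$. As $1-\varepsilon/2\ge e^{-\varepsilon}$, we obtain (5).

*Case $k\notin G$.* Put $x=e^{-\varepsilon-z_{k+1}}$. There are at least two subboxes, so some subbox is successful with probability at least
$$x(2-x)\ge x(2-e^{-\varepsilon})\ge xe^{\varepsilon/4}\ge xe^\gamma .$$
Given this, the first successful subbox in a fixed order is linked to $B$ with probability $e^{-a_k}$. The events (T1) and (T3) are increasing. By Harris's inequality, $B$ is successful with probability at least $xe^{\gamma-c_k}\ge e^{-\varepsilon-z_k}$. This proves (5).

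The success events decrease in $n$. Since each box has finitely many subboxes, the property of being $n$-successful for all large $n$ obeys the same recursion. It is therefore equivalent to being the root of a $(G,W)$-tree. Let $n\to\infty$ in (5). ∎

**Proposition 3.2.** Let $\ell\ge6$ and $0<\theta<1/2$. There are deterministic sets $G,W$ such that

* $W$ has density one;
* the complement of $G$ has upper density at most $2\theta$;
* almost surely on $\{E\ne\emptyset\}$, some retained box is the root of a $(G,W)$-tree.

If $\Lambda<\infty$, then $W$ can in addition be chosen to have bounded gaps.

*Proof.* First apply Lemma 3.1 with $W=\emptyset$, with $0$ in place of $\theta$, and with any small $\varepsilon$. The resulting set $G$ has density one. If $k\in G$ and $B\in\mathcal B_k$ is the root of a $(G,\emptyset)$-tree, then (T2) gives $|E_B|\ge\sigma_k/2-6\sigma_{k+1}\ge\sigma_k/4$, so $B$ is wide.

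Thus $\{k:w_k\le\varepsilon\}$ has density one for every $\varepsilon>0$. It follows that $W_0=\{k:w_k\le1\}$ has density one and that
$$\sum_{k<n,\ k\in W_0}w_k=o(n).$$

Now fix $\varepsilon=1/(2M^2)$ and the corresponding $\gamma$. If $\Lambda=\infty$, take $W=W_0$.

If $\Lambda<\infty$, then by (4) there is $K$ with $\sum_{k<n}w_k\le Kn$ for all $n$. Choose a positive integer $g\ge K/(\theta\gamma)$. Let $W_1$ consist of one index minimizing $w_k$ in each interval $[ig,(i+1)g)$, $i\ge0$. Then
$$\sum_{k<n,\ k\in W_1}w_k\le K(n+g)/g\le\theta\gamma n+K .$$
Take $W=W_0\cup W_1$, whose gaps are at most $2g$.

In both cases Lemma 3.1 applies to $W$ and gives an infinite set $G$. Lemma 2.2 completes the proof. ∎

### From trees to dimension

**Proposition 3.3.** Let $\eta$ be a distortion function and $d-1<\alpha<d$. There are $\ell\ge6$ and a rational $\theta\in(0,1/2)$, depending only on $\eta,\alpha,d$, with the following property.

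Suppose that a retained box is the root of a $(G,W)$-tree, where $W$ has density one and the complement of $G$ has upper density at most $2\theta$. Suppose also that $\eta$ is of power type or that $W$ has bounded gaps. Then $\dim_Hf(E)\ge\alpha$ for every $\eta$-quasisymmetry $f$ of $E$.

*Proof.* We may assume $\eta(1)\ge1$, since otherwise there is no such $f$. Passing to a subtree, we may assume that the root lies in $\mathcal B_{k_0}$ with $k_0\in W$. Every box $B$ of the tree is retained, so $E_B\subset E$. Put
$$\phi(B)=|f(E_B)|,\qquad G'=\{k\in G: k\in W,\ k+1\in W\}.$$
The complement of $G'$ has upper density at most $2\theta$.

**Step 1: a gain at the indices of $G'$.** Let $k\in G'$ and $B\in\mathcal T_k$, and put $\tau=\sigma_k/\sigma_{k+1}\ge2^\ell$. Index the subboxes of $B$ by $\prod_{i=1}^d\{1,\dots,n_i\}$, where $\tau/4\le n_i\le4\tau$. Let $\mathcal O(B)$ consist of the subboxes that lie in $\mathcal T_{k+1}$ and have all indices odd. Distinct members of $\mathcal O(B)$ are at distance at least $\sigma_{k+1}/2$.

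Fix odd values of the first $d-1$ indices. List the members of $\mathcal O(B)$ in this column in order as $B_1,\dots,B_t$, and choose $x_i\in E_{B_i}$. At most one subbox is missing from the tree, so
$$|B_i\cup B_{i+1}|\le10\sigma_{k+1},\qquad|x_1-x_t|\ge\sigma_k/2-14\sigma_{k+1}\ge\sigma_k/4 .$$
Each $B_i$ is wide. Hence (1) gives
$$d_Y(f(x_i),f(x_{i+1}))\le|f(E_{B_i}\cup E_{B_{i+1}})|\le2\eta(40)\phi(B_i).$$
Applying (1) to $\{x_1,x_t\}\subset E_B$, we get
$$\phi(B)\le2\eta(8)\,d_Y(f(x_1),f(x_t))\le C_\eta\sum_{i=1}^t\phi(B_i),\qquad C_\eta=4\eta(8)\eta(40).$$
There are at least $(\tau/8)^{d-1}$ such columns, so
$$\sum_{B'\in\mathcal O(B)}\phi(B')\ge C_\eta^{-1}(\tau/8)^{d-1}\phi(B).$$

If $d\ge2$, then $\alpha>1$. Hölder's inequality and $\#\mathcal O(B)\le(4\tau)^d$ give
$$\sum_{B'\in\mathcal O(B)}\phi(B')^\alpha\ge c(\eta,\alpha,d)\,\tau^{d-\alpha}\phi(B)^\alpha .$$
If $d=1$, then $\alpha<1$. Since $B$ is wide, (1) gives $\phi(B')\le\eta(16/\tau)\phi(B)$, and therefore
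$$\sum_{B'\in\mathcal O(B)}\phi(B')^\alpha\ge C_\eta^{-1}\eta(16/\tau)^{\alpha-1}\phi(B)^\alpha .$$
In either case we can fix $\ell=\ell(\eta,\alpha,d)$ so large that
$$\sum_{B'\in\mathcal O(B)}\phi(B')^\alpha\ge e\,\phi(B)^\alpha\qquad(k\in G',\ B\in\mathcal T_k).\tag{6}$$

**Step 2: the loss at other indices.** Let $k<k'$ be consecutive elements of $W$, and let $B\in\mathcal T_k$ contain $B'\in\mathcal T_{k'}$. Since $B'$ is wide, (1) gives
$$\phi(B)^\alpha\le e^{\psi(k'-k)}\phi(B')^\alpha,\qquad\psi(g)=\alpha\log\big(2\eta(8\cdot4^{\ell g})\big)>0.\tag{7}$$
Fix a rational $\theta>0$ with $2\theta(1+\psi(1))<1$. This choice depends only on $\eta,\alpha,d$.

If $\eta$ is of power type, then $\psi$ is affine. If $W$ has bounded gaps, then only finitely many values of $k'-k$ occur. In either case there is a finite $K\ge0$ such that
$$\psi(k'-k)\le\psi(1)+K(k'-k-1)\tag{8}$$
for all consecutive $k<k'$ in $W$. The constant $K$ may depend on $W$. This will be harmless because $W$ has density exactly one.

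**Step 3: a measure.** Prune the tree, starting from the root. Below a kept box $B\in\mathcal T_k$, keep the family $\mathcal O(B)$ if $k\in G'$, and otherwise keep a single subbox from $\mathcal T_{k+1}$. Let $X\subset E$ be the limit set of the pruned tree. Kept boxes with the same index are disjoint, so $X\cap B\subset E_B$ for each kept $B$.

Define a probability measure $\mu$ on $X$ as follows. When $k\in G'$, split the mass of a kept box $B\in\mathcal T_k$ among the $B'\in\mathcal O(B)$ in proportion to $\phi(B')^\alpha$. Otherwise pass all of its mass to the kept subbox.

Follow the ratio $\mu(B)/\phi(B)^\alpha$ along a branch, from an index $k\in W$ to the next index $k'\in W$. If $k\in G'$, then $k'=k+1$ and the ratio is multiplied by at most $e^{-1}$, by (6). Otherwise it is multiplied by at most $e^{\psi(k'-k)}$, by (7). Using (8), we obtain for all kept $B\in\mathcal T_n$ with $n\in W$ that
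$$\begin{aligned}\log\frac{\mu(B)}{\phi(B)^\alpha}&\le O(1)-\#(G'\cap[0,n))+\psi(1)\,\#([0,n)\setminus G')+K\,\#([0,n)\setminus W)\\&\le-\big(1-2\theta(1+\psi(1))\big)n+o(n).\end{aligned}$$
Thus $\mu(B)\le C\phi(B)^\alpha$ for all these boxes. In particular, $\mu$ has no atoms.

Let $U\subset X$ have at least two points, and let $B\in\mathcal T_k$ be the smallest kept box containing $U$. Then $U$ meets two kept subboxes of $B$. Hence $k\in G'\subset W$ and
$$|U|\ge\sigma_{k+1}/2\ge4^{-\ell-1}|E_B| .$$
Applying (1) to $U\subset E_B$ gives
$$\mu(U)\le\mu(B)\le C\big(2\eta(4^{\ell+1})\big)^\alpha|f(U)|^\alpha .$$
The mass distribution principle yields $\dim_Hf(X)\ge\alpha$. ∎

**Proof of Theorem A(a) and (b).** Almost surely on $\{E\ne\emptyset\}$, the conclusion of Proposition 3.2 holds simultaneously for all $\ell\ge6$ and all rational $\theta\in(0,1/2)$. On this single event, Proposition 3.3 applies to every $\alpha\in(d-1,d)$ and every $\eta$ of power type. If $\Lambda<\infty$, it applies to every $\eta$. Let $\alpha\uparrow d$. ∎

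## 4. Upper bounds

### Shrinking separated pieces

**Lemma 4.1.** Let $X\subset\mathbb R^d$, and let $\mathcal S$ be a family of subsets of $X$, each with at least two points. Assume that

* any two members are nested or disjoint;
* any two distinct points lie together in only finitely many members;
* there is $K$ such that $|S|\le K\operatorname{dist}(S,X\setminus S)$ for all $S\in\mathcal S$, where $\operatorname{dist}(S,\emptyset)=\infty$.

Let $\lambda\colon\mathcal S\to(0,1]$, and put $\omega(x,y)=\prod_{S\ni x,y}\lambda(S)$ for $x\ne y$. Then there is a metric $\rho$ on $X$ such that
$$\frac{\omega(x,y)|x-y|}{1+2K}\le\rho(x,y)\le\omega(x,y)|x-y|.\tag{9}$$
Consequently, for $y,z\ne x$,
$$\frac{\rho(x,y)}{\rho(x,z)}\le(1+2K)\frac{|x-y|}{|x-z|}\prod_{S\ni x,z;\ S\not\ni y}\lambda(S)^{-1}.\tag{10}$$

*Proof.* For $x\neq y$, let $\rho(x,y)$ be the infimum of $\sum_i\omega(x_i,x_{i+1})|x_i-x_{i+1}|$ over finite chains from $x$ to $y$ with $x_i\neq x_{i+1}$. Only the lower bound in (9) needs proof.

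Let $\mathcal S'$ consist of the members that do not contain both $x$ and $y$. Each lies in a maximal member of $\mathcal S'$, and distinct maximal members are disjoint. Call a step of a chain *internal* if its two endpoints lie in a common member of $\mathcal S'$, and *external* otherwise. Every member containing both endpoints of an external step also contains $x$ and $y$. So $\omega(x_i,x_{i+1})\ge\omega(x,y)$ for external steps.

A maximal run of internal steps stays in one maximal member $S$ of $\mathcal S'$, so its total displacement is at most $|S|$. The run is not the whole chain, so it is adjacent to an external step. That step joins $S$ to $X\setminus S$, and hence has length at least $|S|/K$.

Each external step is adjacent to at most two runs. Therefore $|x-y|$ is at most $1+2K$ times the total Euclidean length of the external steps. This proves (9), and (10) follows. ∎

Now let $X\subset[0,1]^d$. For $S\subset X$ with at least two points, put
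$$\operatorname{sep}(S)=\frac{\min\{1,\operatorname{dist}(S,X\setminus S)\}}{|S|}.$$
Call $S$ an *island* if $\operatorname{sep}(S)\ge2$.

If two islands $S,S'$ meet and $|S|\le|S'|$, then $S\subset S'$, because $|S|<\operatorname{dist}(S',X\setminus S')$. If $S\subsetneq S'$, then
$$|S'|\ge\operatorname{sep}(S)|S|\ge2|S|.\tag{11}$$
So the family of all islands satisfies the hypotheses of Lemma 4.1 with $K=1/2$. For a continuous nondecreasing function $\Phi\colon[1,\infty)\to[1,\infty)$, let $\rho_\Phi$ be the metric obtained from the weights $\lambda(S)=1/\Phi(\operatorname{sep}(S))$.

**Lemma 4.2.** The identity map $X\to(X,\rho_\Phi)$ is a quasisymmetry. If $\Phi(t)=t$, it is a power quasisymmetry.

*Proof.* Put $t=|x-y|/|x-z|$. The islands containing $x$ and $z$ but not $y$ form a chain $S_1\subsetneq\dots\subsetneq S_n$. If $n\ge1$, then (11) gives
$$|x-y|\ge\operatorname{sep}(S_n)|S_n|\ge|x-z|\prod_{i=1}^n\operatorname{sep}(S_i).$$
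Hence $\prod_i\operatorname{sep}(S_i)\le t$ and $n\le\log_2t$. By (10), we may take $\eta(t)=2t$ for $t\le1$ and $\eta(t)=2t\,\Phi(t)^{\log_2t}$ for $t\ge1$. If $\Phi(t)=t$, we may take $\eta(t)=2\max\{t,t^2\}$. ∎

### Empty annuli

We now take $X=E$. Fix integers $T\ge2$ and $g$ with $2^g\ge8T$. Let $B\in\mathcal D_J$ have centre $x$. For $g\le j\le J$, let $\Omega_j(B)$ be the event that $E_{B'}=\emptyset$ for every $B'\in\mathcal D_j$ that meets the annulus
$$\{y:4r_j<|y-x|<(8T+4)r_j\}.$$
On this event the annulus contains no point of $E$.

The boxes $B'$ in question lie in the larger annulus $\{2r_j<|y-x|<(8T+6)r_j\}$. By comparing volumes, there are at most $C_T=(32T+24)^d$ of them. Therefore
$$\mathbb P(\Omega_j(B)^c)\le C_Tq_j,\qquad\mathbb P(\Omega_j(B))\ge(1-q_j)^{C_T}.\tag{12}$$

Let $I\subset[g,J]$ be a set of integers that are all congruent modulo $g$. The larger annuli for $j\in I$ are pairwise disjoint and are disjoint from $B$. Hence
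$$\text{the events }\Omega_j(B),\ j\in I,\text{ and }\{B\text{ is retained}\}\text{ are independent.}\tag{13}$$

Suppose that $E\cap B$ has at least two points and that $\Omega_j(B)$ occurs. The set $S_j=\{y\in E:|y-x|\le4r_j\}$ contains $E\cap B$. Since $8Tr_j\le1$, it satisfies
$$|S_j|\le8r_j,\qquad\min\{1,\operatorname{dist}(S_j,E\setminus S_j)\}\ge8Tr_j .$$
So $S_j$ is an island with $\operatorname{sep}(S_j)\ge T$.

If the same island arises from $i$ different indices in $I$, use the first bound at the largest index and the second bound at the smallest. This shows that its separation is at least $T2^{g(i-1)}\ge T^i$. Consequently,
$$\prod_{\text{islands }S\supset E\cap B}\operatorname{sep}(S)\ge T^{Z(B)},\qquad Z(B)=\#\{j\in I:\Omega_j(B)\text{ occurs}\}.\tag{14}$$

**Proof of Theorem A(c).** Fix $T$ and $g$ as above. For $J\ge g$, choose a residue class $I\subset[g,J]$ modulo $g$ with $\sum_{j\in I}y_j\ge g^{-1}\sum_{j=g}^Jy_j$. By (12) and (13),
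$$\mathbb P\big(Z(B)=0\text{ for some }B\in\mathcal D_J\big)\le(4^dC_T)^J\exp\Big(-\frac1g\sum_{j=g}^Jy_j\Big).$$
Since $\Lambda=\infty$, Lemma 2.1(iii) shows that the infimum of the right side over $J$ is $0$. So almost surely there is $J$ such that $Z(B)\ge1$ for every $B\in\mathcal D_J$.

It follows that almost surely, for every integer $T\ge2$, the set $E$ is covered by a finite number $n_T$ of sets, each of which is a singleton or an island of separation at least $T$. Given such a nonempty realization, choose $\Phi$ with $\Phi(T)\ge(Tn_T)^T$ for all integers $T\ge2$.

By (9), the sets in the $T$-th cover have $\rho_\Phi$-diameter at most $(Tn_T)^{-T}$. For $s>0$ and $T\ge1/s$, the sum of the $s$-th powers of these diameters is at most $1/T$. Hence $\dim_H(E,\rho_\Phi)=0$, and Lemma 4.2 completes the proof. ∎

**Proof of Theorem A(d).** Put
$$\kappa=(1-e^{-\delta/4})^{4^d},\qquad Y=\{j\ge0:q_j\le1-\kappa\}.$$
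We first show that $Y$ contains a positive proportion of the levels along a subsequence.

If $j\notin Y$, then $y_j<y_*:=-\log(1-\kappa)$, and the second inequality in (2) gives $b_{j+1}<\delta/4$. Let $[u,v)$ be a maximal interval of $Y\cap[0,J)$. Summing the first inequality in (2) gives
$$\sum_{j=u}^{v-1}b_{j+1}\le y_u+(v-u)d\log4 .$$
Here either $u=0$, or $u-1\notin Y$ and so $y_u\le y_*+d\log4$. Therefore
$$A_J\le\delta J/4+(y_0+y_*+2d\log4)\,\#(Y\cap[0,J)).\tag{15}$$

Restrict $n$ to a subsequence along which $\log(1/P_n)/\log L_n\to\delta$, and take $J=j_n$. Since $L_n\ge2^J$, we have $A_J\ge\delta J/2$ for large $n$. Take $T=2$ and $g=4$. By (15), there is $c>0$ such that for all large $n$ in the subsequence we can choose $I\subset Y\cap[g,J]$, within one residue class modulo $g$, with $\#I\ge c\log L_n$.

Let $\rho=\rho_\Phi$ with $\Phi(t)=t$. By (9) and (14),
$$\operatorname{diam}_\rho(E\cap B)\le L_n^{-1}2^{-Z(B)}\qquad(B\in\mathcal Q_n).$$
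Put $s_0=(d-\delta)/2>0$. For $s\ge s_0$, (12) and (13) give
$$\mathbb E\sum_{B\in\mathcal Q_n\text{ retained}}\big(L_n^{-1}2^{-Z(B)}\big)^s\le m_nL_n^{-s}\big(1-\kappa^{C_2}(1-2^{-s_0})\big)^{\#I}\le L_n^{\,d-\delta-s-c'+o(1)},$$
where $c'>0$ does not depend on $s$.

Choose $s$ with $\max\{s_0,d-\delta-c'\}<s<d-\delta$. The expectations then tend to $0$ along the subsequence. By Fatou's lemma, $\dim_H(E,\rho)\le s$ almost surely. Lemmas 2.3 and 4.2 complete the proof of (d), and hence of Theorem A. ∎

## 5. Proof of Theorem C

Suppose that $E$ contains a nondegenerate continuum with positive probability. By self-similarity and Lemma 2.2, it does so almost surely on $\{E\ne\emptyset\}$. Every homeomorphic image of $E$ then has Hausdorff dimension at least $1$.

Assume from now on that $E$ is almost surely totally disconnected. Extend the independent marks to all $N$-adic cubes of positive generation in $\mathbb R^d$. Let $F_{n,\ell}$ be the union of the cubes of generation $n+\ell$ that are linked to their ancestor of generation $n$. Write $tQ$ for the concentric dilation of a cube $Q$ by the factor $t$.

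Call a cube $Q$ of generation $n$ *$\ell$-crossed* if some path in $F_{n,\ell}\cap3Q$ joins $Q$ to $\partial(3Q)$. This event depends only on the marks of cubes of generations $n+1,\dots,n+\ell$ contained in $5Q$. It decreases in $\ell$, and its probability $\pi_\ell$ does not depend on $Q$ or $n$.

**Step 1: $\pi_\ell\to0$.** Otherwise, with positive probability, $Q=[0,1]^d$ is $\ell$-crossed for every $\ell$. A subsequential Hausdorff limit of the crossing paths is then a nondegenerate continuum in $3Q\cap\bigcap_\ell F_{0,\ell}$.

This set is covered by finitely many sets, each distributed as a translate of $E$. By the sum theorem for topological dimension zero, a finite union of totally disconnected compact subsets of $\mathbb R^d$ is totally disconnected. This is a contradiction.

**Step 2: $\pi_\ell\le\frac14N^{-d\ell}$ for some $\ell$.** We use a Peierls argument. By Step 1, choose $\ell_0$ with $3^d\pi_{\ell_0}^{5^{-d}}\le1/2$. Let $k\ge2$, and suppose that $[0,1]^d$ is $(k+\ell_0)$-crossed by a path $\Gamma$.

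Then $\Gamma\subset F_{k,\ell_0}$ and $|\Gamma|\ge1>3N^{-k}$. So every cube of generation $k$ that meets $\Gamma$ is $\ell_0$-crossed. Among these cubes there is a sequence of $N^k$ distinct ones, starting inside $[0,1]^d$, in which consecutive cubes intersect.

There are at most $N^{dk}3^{dN^k}$ such sequences. Each contains at least $5^{-d}N^k$ cubes whose grid positions are congruent modulo $5$, and the crossing events of these cubes are independent. Hence
$$\pi_{k+\ell_0}\le N^{dk}\big(3^d\pi_{\ell_0}^{5^{-d}}\big)^{N^k}\le N^{dk}2^{-N^k}.$$
Take $\ell=k+\ell_0$ with $k$ large.

**Step 3: the metric.** Fix this $\ell$ and put $M=N^\ell$. Given $s>0$, define $\lambda_0\in(0,1)$ by $\lambda_0^s=\frac14M^{-d}$.

For $i\ge1$, let $K_i$ be the union of the retained cubes of generation $i\ell$ in $[0,1]^d$. Distinct components of $K_i$ are at distance at least $M^{-i}$. Call a component of $K_i$ *small* if its diameter is at most $3M^{1-i}$.

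Let $\mathcal S$ consist of the sets $E\cap D$ that have at least two points, where $D$ is a small component of some $K_i$. Since the sets $K_i$ decrease, $\mathcal S$ satisfies the hypotheses of Lemma 4.1 with $K=3M$. Put $\lambda(S)=\lambda_0^{n(S)}$, where $n(S)<\infty$ is the number of indices $i$ from which $S$ arises. Let $\rho$ be the resulting metric.

Let $x,y,z\in E$ and $t=|x-y|/|x-z|$. If a small component of $K_i$ contains $x$ and $z$ but not $y$, then
$$\frac{|x-z|}{3M}\le M^{-i}\le|x-y| .$$
At most $1+(\log_M(3Mt))_+$ indices $i$ satisfy this. By (10),
$$\frac{\rho(x,y)}{\rho(x,z)}\le Ct\max\{1,t\}^{\log_M(1/\lambda_0)} .$$
So the identity map $E\to(E,\rho)$ is a power quasisymmetry.

**Step 4: the dimension.** Let $Q\in\mathcal Q_{n\ell}$, and let $Q_i$ be its ancestor of generation $i\ell$. Let $Z(Q)$ be the number of $i\in\{1,\dots,n\}$ for which $Q_{i-1}$ is not $\ell$-crossed.

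Suppose that $Q$ is retained and that $i$ is such an index. The component of $K_i$ containing $Q$ is path connected, lies in $F_{(i-1)\ell,\ell}$, and meets $Q_{i-1}$. It must therefore lie in $3Q_{i-1}$, so it is small. By (9),
$$\operatorname{diam}_\rho(E\cap Q)\le M^{-n}\lambda_0^{Z(Q)}.$$

The $n$ crossing events involve disjoint sets of generations, so they are independent. Thus
$$\mathbb E\sum_{Q\in\mathcal Q_{n\ell}}\lambda_0^{sZ(Q)}\le M^{dn}(\pi_\ell+\lambda_0^s)^n\le2^{-n}.$$
Hence $\dim_H(E,\rho)\le s$ almost surely. Letting $s\downarrow0$ along a sequence proves the theorem. ∎
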